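\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Sg}{\mathcal S}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A Poincar\'e--Bendixson Theorem for Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a planar stochastic differential equation with smooth coefficients and a bounded solution has a finite random equilibrium or a random periodic solution. No contraction or non-degeneracy is assumed. A minimal set without random equilibria is attracted to a single smooth random closed curve, and this requires a deterministic phase function or a rotational symmetry.
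\end{abstract}

\section{Introduction}

A basic task in the study of a dynamical system, with or without noise, is to find the simple motions that organize it at large times. For a flow $\Phi_t$ in the plane these are the equilibria and the periodic solutions,
\begin{equation}
\Phi_t(y)=y,\qquad \Phi_t(\psi(s))=\psi(s+t/T),\quad s\in S^1=\R/\mathbb Z .
\end{equation}
The theorem of Poincar\'e and Bendixson says that one of them is present as soon as some forward orbit is bounded. Its strength is that it asks nothing else of the equation.

We seek a theorem of this kind for
\begin{equation}\label{sde}
dX=V_0(X)\,dt+\sum_{i=1}^m V_i(X)\circ dW^i ,
\end{equation}
where $V_0,\dots,V_m$ are arbitrary $C^\infty$ vector fields on a connected open set $\M\subset\R^2$. The cylinder is included, as the punctured plane. The equation generates a local cocycle $\Phi_t=\Phi^\omega_t$ of smooth diffeomorphisms over the two-sided Wiener shift $(\Omega,\F,P,\theta)$ (Arnold \cite{Ar}). The two kinds of motion take the following form.

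\begin{defi}
A random equilibrium is a non-empty finite random set $S^\omega$ with $\Phi_t^\omega S^\omega=S^{\theta_t\omega}$. A random periodic solution is a measurable family of smooth embeddings $\psi^\omega:S^1\to\M$ such that, for some real process $a_t$,
\begin{equation}\label{rps}
\Phi_t^\omega(\psi^\omega(s))=\psi^{\theta_t\omega}(s+a_t(\omega))\quad\text{for all }s\in S^1 .
\end{equation}
The identities are required almost surely, for each $t\ge0$.
\end{defi}

A random equilibrium with one point is a stationary solution. Finite invariant sets go back to Le Jan \cite{LJ} and were studied by Kl\"unger \cite{Kl}. With $a_t=t/T$, (\ref{rps}) is the relation introduced by Zhao and Zheng \cite{ZZ}. Engel and Kuehn \cite{EK} observed that the time of one revolution must in general depend on the noise, which is why we admit any phase $a_t$.

The known existence theorems start from systems in which the rotation is given in advance. Zhao and Zheng assumed that all points travel round a cylinder in the same time and that the flow contracts towards a Lipschitz invariant set. They obtained finitely many random periodic curves, and asked for their number and winding numbers. J\"ager and Keller \cite{JK} and Uda \cite{Ud} worked with negative Lyapunov exponents over a given base motion, and in Feng, Zhao and Zhou \cite{FZZ} the period is that of the coefficients. Feng and Zhao \cite{FZ} raised the question of whether the periodic motion of an autonomous equation survives noise.

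The classical proof is of no help here, because sample paths cross themselves and a planar stochastic flow can be chaotic (Ledrappier and Young \cite{LY}, Chemnitz and Engel \cite{CE}). Results on the one-point motion, such as \cite{Kli} and \cite{BRY}, do not produce invariant sets of the flow. Ergodic theory gives part of the answer in terms of the top Lyapunov exponent $\lambda_1$. If $\lambda_1<0$, there is a random equilibrium \cite{LJ}. For $\lambda_1=0$, Baxendale \cite{Ba} proved collapse to a point under non-degeneracy conditions on the linearized and two-point motions; see also Cranston, Gess and Scheutzow \cite{CGS}. These conditions exclude periodic motion from the start.

In this paper we prove the Poincar\'e--Bendixson alternative for every equation (\ref{sde}). \emph{A compact set in which some solution stays with positive probability contains a random equilibrium or a random periodic solution} (Theorem \ref{PB}). We also determine how an attracting cycle can arise. On a minimal set there is at most one, it has winding number one, and the equation must have a deterministic phase function or a rotational symmetry (Theorem \ref{structure}). Finally we obtain a fixed point theorem, which gives a random equilibrium for dissipative planar equations with additive noise at all parameter values (Theorem \ref{fixed}). For general random systems, topological fixed point theorems fail (Ochs and Oseledets \cite{OO}). Our equilibria may have several points, which is unavoidable, and in the chaotic case they may depend on the future of the noise.

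Section 2 introduces minimal sets and the two types of periodic motion, with examples. Section 3 contains the theorems and their proofs. The main step concerns $\lambda_1=0$. We show that either nearby trajectories cluster, or the flow preserves a vector field or a $1$-form. In the second case the topology of the plane yields the curve.

\section{The notion of minimal sets, two types of periodic motion and examples}

Let $\Sg$ be the family of finite compositions of the local flows $e^{tV_0}$, $t\ge0$, and $e^{tV_i}$, $t\in\R$, $i\ge1$.

\begin{defi}
A set $E\subset\M$ is forward invariant if $\Sg E\subset E$, and backward invariant if $\M\setminus E$ is forward invariant. A minimal set is a non-empty forward invariant set, closed in $\M$, with no proper subset of this kind. It is two-dimensional if $V_0,\dots,V_m$ span $\R^2$ at one of its points.
\end{defi}

Minimal sets are the closed invariant control sets of \cite{Kli}. By the support theorem \cite{SV}, a closed set is forward invariant if and only if solutions starting in it almost surely stay in it. The same holds for the lifts of (\ref{sde}) to vectors, covectors and lines. The inverse flow solves (\ref{sde}) with the fields $-V_i$ and reversed noise. Hence $\Phi_t$ also maps every open forward invariant set into itself.

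Let $\F^-$ and $\F^+$ be the past and the future of the noise. An \emph{invariant measure} is a probability $\nu_\omega(dx)P(d\omega)$ with $\Phi_t^\omega\nu_\omega=\nu_{\theta_t\omega}$. The $\F^-$-measurable invariant measures correspond bijectively to the stationary measures $\rho$ of the diffusion, through
\[
\mu_\omega=\lim_{t\to\infty}\Phi_t^{\theta_{-t}\omega}\rho,\qquad \rho=E\mu_\omega ,
\]
and $\mu$ is ergodic when $\rho$ is \cite{Ar}. In that case $\mu_\omega(\{x\})$ is constant $\mu$-almost everywhere. So if $\mu_\omega$ has atoms, it is uniform on a random equilibrium.

\begin{defi}
Let $O$ be a connected open forward invariant set. The equation is of clock type on $O$ if there is a smooth submersion $\Theta:O\to S^1$ with connected fibres such that the functions $V_i\Theta=c_i$ are constants, not all zero. It is of rotational type on $O$ if there are smooth coordinates $(s,y)\in S^1\times\R$ on $O$ in which $V_i=g_i(y)\partial_s+h_i(y)\partial_y$ for all $i$.
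\end{defi}

In the clock case $\Theta(X_t)-\Theta(X_0)=c_0t+\sum c_iW^i_t$. When $c_1=\dots=c_m=0$, this gives the common return time assumed in \cite{ZZ}. The example of that paper is of both types. To separate them, consider on the cylinder
\[
ds=(1+\beta y)\,dt,\qquad dy=-y\,dt+h(s)\,dW .
\]
If $\beta=0$, the equation is of clock type, and (\ref{rps}) holds with
\[
\psi^\omega(s)=\Big(s,\int_{-\infty}^0e^{u}h(s+u)\,dW_u\Big),\qquad a_t=t .
\]
If $h=1$, it is of rotational type. With $y^*=\int_{-\infty}^0e^u\,dW_u$, (\ref{rps}) holds with
\[
\psi^\omega(s)=(s,y^*(\omega)),\qquad a_t=t+\beta\int_0^ty^*(\theta_u\omega)\,du .
\]

Equilibria with several points cannot be avoided. Take $N\ge2$ and, on an invariant circle,
\[
ds=\cos(2\pi Ns)\circ dW^1+\sin(2\pi Ns)\circ dW^2 .
\]
By Lemma \ref{inv} below, each ergodic invariant measure comes from the unique stationary measure of the flow or of its inverse. It is therefore symmetric under $s\mapsto s+1/N$, and there is no stationary solution. By the same lemma, a random periodic solution would give a probability preserved by both fields, and there is none.

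\section{The existence of random equilibria and random periodic solutions}

Let $K\subset\M$ be closed and forward invariant. For $x\in K$, let $b_k(\omega,x)$ be the infimum of the numbers $b\ge1$ with the following property. For $0\le t\le1$, $\Phi_t^\omega$ is defined on the disc of radius $1/b$ about $x$, and on this disc $\Phi_t^\omega$, its derivatives up to order $k$ and $(D\Phi_t^\omega)^{-1}$ are bounded by $b$. The next three conditions serve only to include non-compact sets.

\medskip
\noindent{\bf Condition (i)} {\it On $K$, all maps of $\Sg$ are defined and solutions do not explode. There are a continuous $U:K\to[1,\infty)$ with compact sublevel sets and $c,C>0$ such that $EU(\Phi_tx)\le e^{-ct}U(x)+C$.}

\medskip
\noindent{\bf Condition (ii)} {\it For every $p$, $E(\log b_2(\cdot,x))^p\le C_pU(x)$ on $K$.}

\medskip
\noindent{\bf Condition (iii)} {\it There is an $\F^-$-measurable random compact set $B^\omega\subset K$ such that $\Phi_t^\omega B^\omega\subset B^{\theta_t\omega}$ and $E\sup_{x\in B^\omega}\log b_k(\omega,x)<\infty$ for every $k$. Almost surely, $\Phi_t^\omega$ maps each compact subset of $K$ into $B^{\theta_t\omega}$ for large $t$.}
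\medskip

If $K$ is compact, the conditions hold automatically with $U=1$ and $B^\omega=K$, by the usual moment bounds for stochastic flows.

They also hold for $K=\R^2$, additive noise and a polynomial drift with $\langle V_0(x+z),x\rangle\le-c|x|^2+C(1+|z|^q)$ for some $q\ge2$, such as the Hopf normal form with any shear. Here we take $U=\exp(1+|x|^2)^{1/2}$. If $z$ is the stationary Ornstein--Uhlenbeck process with the same noise, then $|X-z|^2$ is a subsolution of $\dot R=-cR+C'(1+|z|^q)$. With the stationary solution $R$ of this equation, we take $B=\{|x-z|^2\le R+1\}$. Finally, $\log b_k$ is bounded by a polynomial in $|x|$ and $\sup_{t\le1}|W_t|$.

Our aim is to prove the following three theorems.

\begin{thm}\label{PB}
If some solution of (\ref{sde}) stays in a compact set $K_0\subset\M$ for all $t\ge0$ with positive probability, then $K_0$ contains a random equilibrium or an $\F^-$-measurable random periodic solution.
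\end{thm}

\begin{thm}\label{structure}
Under Conditions (i), (ii), (iii), let $D\subset K$ be a two-dimensional minimal set. Then $D$ carries a unique stationary measure $\rho$, its exponents $\lambda_1\ge\lambda_2$ satisfy $\lambda_2<0$, and exactly one of the following holds.
\begin{itemize}
\item[(a)] $\lambda_1>0$, and $D$ contains a random equilibrium.
\item[(b)] $\lambda_1\le0$, and $\mu_\omega$ is uniform on a random equilibrium.
\item[(c)] $\lambda_1=0$, and the equation is of clock or rotational type on an open dense subset of $D$. This subset contains an $\F^-$-measurable random periodic solution $\psi$, along which $\Theta$, respectively $s$, makes exactly one turn. Its curve attracts every compact subset of $D$ in probability. The measure $\mu_\omega$ is the image of Lebesgue measure under $\psi^\omega$, and $\mu$ is the only invariant measure on $D$.
\end{itemize}
In case (c), $D$ contains no random equilibrium and no other random periodic curve. In cases (a) and (b), it contains no $\F^-$-measurable random periodic solution.
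\end{thm}

\begin{thm}\label{fixed}
The set $K$ contains a random equilibrium in each of the following cases.
\begin{itemize}
\item[(1)] $K$ is non-empty and compact, $\R^2\setminus K$ is connected, and no smooth simple closed curve in $K$ is tangent to all of $V_0,\dots,V_m$.
\item[(2)] $K=\M=\R^2$, Conditions (i), (ii), (iii) hold, and $V_1$ has no zeros.
\end{itemize}
\end{thm}

The proofs take several steps. We shall use two known results in the following forms.

\emph{Schwartz's theorem} \cite{Sc}. If a half-leaf of a smooth line field on an open planar set stays in a compact subset, its closure contains a closed leaf. This is the theorem on minimal sets of $C^2$ surface flows, applied on the double cover that orients the field.

\emph{The random semiuniform ergodic theorem} \cite{Ca,JK}. Let $\phi_n$ be a subadditive sequence of random continuous functions on a forward invariant random compact set, with $\sup|\phi_n|$ integrable. If its growth rate is at most $\lambda$ for every invariant measure on the set, then $\limsup n^{-1}\sup\phi_n\le\lambda$ almost surely.

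By Condition (iii), every invariant measure on $K$ is carried by $B^\omega$, so its exponents are defined. The first lemma is the invariance principle of Ledrappier \cite{Le} and Crauel \cite{Cr}; see also Avila and Viana \cite{AV}. We include a proof under our hypotheses.

\begin{lem}\label{inv}
Let $\nu$ be an ergodic invariant measure on $K$. If $\lambda_1(\nu)\le0$, then $\nu_\omega$ is $\F^-$-measurable. If $\lambda_2(\nu)\ge0$, then $\nu_\omega$ is $\F^+$-measurable and the support of $E\nu_\omega$ is compact and backward invariant. The same holds on an invariant circle, with its single exponent.
\end{lem}

\pf Under $\nu$, let $x_n=\Phi_nx_0$, and let $\F_n$ be generated by the noise before time $n$. Let $\iota=I(x_0;\F_1\mid\F_0)$ be the conditional mutual information. Given $\F_k$, the points $x_0$ and $x_k$ determine each other. So the chain rule gives $I(x_0;\F_n\mid\F_0)=n\iota$.

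Let $[x]$ be the dyadic square of side $r$ containing $x$. Its entropy $H([x_0])$ is finite, since $E\log^+|x_0|<\infty$. By stationarity,
\[
I([x_0];\F_n\mid\F_0)=H([x_n]\mid\F_n)-H([x_0]\mid\F_n)\le H([x_n]\mid[x_0],\F_n).
\]
Let $G$ be the event that the analogue of $b_2(\omega,x_0)$ for the time interval $[0,n]$ is at most $r^{-1/10}$. On $G$, the image of $[x_0]$ meets at most $C(1+\|D\Phi_n(x_0)\|)^2$ squares. The event $G^c$ contributes at most $C+2P(G^c)\log(1/r)$, and the last term tends to $0$ with $r$ because $\log b_2$ is integrable. Hence
\[
n\iota\le C+2E\log^+\|D\Phi_n(x_0)\|,
\]
with $C$ independent of $n$. If $\lambda_1(\nu)\le0$, then $\iota=0$. So $x_0$ is independent of $\F^+$ given $\F^-$, which is the first assertion.

If $\lambda_2(\nu)\ge0$, the same argument for the inverse flow shows that $\nu_\omega$ is $\F^+$-measurable. It is then independent of $B^\omega$, which carries it. So the support $E$ of its mean lies in $B^\omega$ and is compact. Also $\Phi_tx_0$ is independent of the noise on $[0,t]$, and $\Phi_t^{-1}$ takes it into $E$. Thus $E\subset\Phi_tE$ almost surely, and $E$ is backward invariant. On a circle one uses arcs in place of squares.
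\eop

From now until the proofs of the theorems, $D\subset K$ is a two-dimensional minimal set. We observe the flow at the times of an independent Poisson process of rate one. This gives independent, identically distributed maps $f_1,f_2,\dots$ and a Markov chain $x_n=f_nx_{n-1}$ with the Feller kernel
\[
\Pi g(x)=\int_0^\infty e^{-t}Eg(\Phi_tx)\,dt .
\]
Write $f_{k,n}=f_n\circ\dots\circ f_{k+1}$, and let $\beta_n$ be the analogue of $b_2$ for $f_n$ at $x_{n-1}$. Conditions (i), (ii), the chain rule and Jensen's inequality give, for all $p$ and $0<\delta\le1$,
\begin{equation}\label{drift}
\Pi U^\delta\le\gamma_\delta U^\delta+C\quad(\gamma_\delta<1),\qquad E_x(\log\beta_1)^p\le C_{p,\delta}U(x)^\delta .
\end{equation}

\begin{lem}\label{core}
(1) There is a connected open forward invariant set $O$, dense in $D$, such that $O\subset\Sg x$ for every $x\in D$.

(2) A compact backward invariant subset of $D$ has empty interior, and $V_0,\dots,V_m$ are collinear on it.

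(3) There is a unique stationary measure $\rho$ on $D$. It has support $D$, $\rho(O)=1$ and $\rho(U)<\infty$. For each $\delta$ there are $C$ and $\vartheta<1$ with
\begin{equation}\label{mix}
|\Pi^ng-\rho(g)|\le C\vartheta^nU^\delta\quad\text{for all measurable }g\text{ with }|g|\le U^\delta .
\end{equation}

(4) $\lambda_2<0$.
\end{lem}

\pf (1) Let two of the fields, $V'$ and $V''$, be independent at $x^*\in D$. By the inverse function theorem there is an open disc $Q$ which, for every $x\in\M$ near $x^*$, is a diffeomorphic image of a set of small $s,t>0$ under $(s,t)\mapsto e^{tV''}e^{sV'}x$. By minimality, $\Sg x$ is dense in $D$ for every $x\in D$. So $Q\subset\Sg x$ for all $x$ in a neighbourhood of $D$. The set $O=\Sg Q$ has the stated properties.

(2) If such a set met $O$, it would contain a neighbourhood of $D$. Then $D$ would be both open and compact, which is impossible. So the set misses $O$ and has empty interior. If two fields were independent at one of its points, their backward flows would fill an open subset of it.

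(3) The support of $\Pi(x,\cdot)$ is forward invariant, so it equals $D$. Let $N$ be a small disc about $x^*$. For $g\in C_c(\M\setminus\overline N)$, the function $u=\Pi g$, defined off $D$ by killing at explosion, is a weak solution of $(V_0+\frac12\sum V_i^2)u=u$ in $N$. Since the fields span, this equation is hypoelliptic \cite{Ho}. Moreover $u$ is continuous on $D=\overline O$. The closed graph theorem gives
\[
|\Pi g(x)-\Pi g(x^*)|\le C|x-x^*|\sup|g|\qquad\text{for }x\in D\text{ near }x^* .
\]
Thus a subset of $D\setminus\overline N$ which is charged by $\Pi(x^*,\cdot)$ is charged from all points near $x^*$, and so by $\Pi^2(x,\cdot)$ for every $x\in D$. The chain is therefore irreducible. It is aperiodic because the measures $\Pi^n(x,\cdot)$, $n\ge1$, are equivalent.

For an irreducible Feller chain with full support, compact sets are petite \cite[Proposition 6.2.8]{MT}. So (\ref{drift}) gives the unique $\rho$ and (\ref{mix}) \cite[Chapter 16]{MT}. Since $\Pi$ commutes with the transition semigroup, $\rho$ is stationary for the diffusion. The restriction of $\rho$ to $O$ is stationary and non-zero, so $\rho(O)=1$.

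(4) Otherwise $D$ would be compact and backward invariant by Lemma \ref{inv}, contrary to (2).
\eop

The chaotic case rests on a random form of Katok's closing lemma \cite{Ka}. For uniformly hyperbolic random systems, compare Huang, Lian and Lu \cite{HLL}.

\begin{prop}\label{hyp}
If $\lambda_1<0$, then $\mu_\omega$ has atoms. If $\lambda_1>0$, then $D$ contains a random equilibrium.
\end{prop}

\pf The first statement is Le Jan's \cite{LJ}. By the stable manifold theorem, for $\mu$-almost every $(\omega,x)$ some disc about $x$ shrinks to a point. By Poincar\'e recurrence for the invariant measure $\mu_\omega\otimes\mu_\omega$, the mass of this disc sits at $x$.

Let $\lambda_1>0$. By Ambrose's theorem \cite{Am}, $\theta$ is a special flow over an ergodic automorphism $\tau$ of a cross-section $(\Sigma,P_\Sigma)$, with roof bounded above and away from zero. It suffices to find a finite invariant random set in $O$ for the return cocycle $F(\omega,x)=(\tau\omega,f_\omega x)$, and to carry it along the flow. The measure $\mu$ induces an ergodic $F$-invariant probability $\mu^\Sigma$ on $\Sigma\times O$. Its exponents are non-zero, and the logarithm of the local $C^2$ bound of $f_\omega$ is integrable.

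We use Pesin charts \cite{LQ}. There are $\chi>0$, $\varepsilon=\chi/10$, and measurable functions $C(z)\in GL_2(\R)$ and $l(z)\ge1$ of $z=(\omega,x)$, with $\|C\|\le1$ and $e^{-\varepsilon}\le l(Fz)/l(z)\le e^\varepsilon$, such that the map
\[
v\mapsto C(Fz)^{-1}\big(f_\omega(x+C(z)v)-f_\omega x\big)
\]
has its first two derivatives bounded by $l(z)$ on $|v|\le1/l(z)$. Its derivative $A_z$ at $0$ is diagonal, with entries $|A^u_z|\ge e^\chi$ and $|A^s_z|\le e^{-\chi}$.

Fix a point $(\bar x,\bar C,\bar l)$ in the support of the law of $(x,C,l)$, with $\bar x\in O$. Choose a small $\kappa>0$, and then a much smaller $\eta>0$. Let $\Lambda$ be a set of positive measure on which $(x,C,l)$ is within $\eta$ of this point. Shrinking $\Lambda$, we may assume that its fibres have $\mu^\Sigma_\omega$-measure at least some $\delta>0$ over a set $\Sigma'$, and are empty elsewhere.

By Kac's lemma, the return time to $\Lambda$ has integral one over $\Lambda$. So over each $\omega\in\Sigma'$ we can measurably select $z(\omega)\in\Lambda$ whose return time $r(\omega)$ satisfies $\int_{\Sigma'}r\,dP_\Sigma\le1/\delta$. Hence
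\[
I(\omega)=\{k\ge0:\ \tau^{-k}\omega\in\Sigma',\ r(\tau^{-k}\omega)>k\}
\]
is almost surely finite. Map $I(\omega)$ to $I(\tau\omega)$ by sending $k$ to $k+1$ if $r(\tau^{-k}\omega)>k+1$, and to $0$ otherwise. By ergodicity, $I(\omega)$ is almost surely non-empty. Let $J(\omega)$ be the intersection of the images of the sets $I(\tau^{-n}\omega)$, $n\geq 0$. It is non-empty and is mapped onto $J(\tau\omega)$. Its cardinality cannot increase along orbits, so it is constant and these maps are bijections.

Each element of $J(\omega)$ therefore determines a two-sided sequence $k_n\in J(\tau^n\omega)$, and points
\[
z_n=(\tau^n\omega,p_n)=F^{k_n}z(\tau^{n-k_n}\omega).
\]
For each $n$, either $z_{n+1}=Fz_n$ or both these points lie in $\Lambda$. The points $p_n+C(z_n)v_n$ form a true orbit exactly when
\[
v_{n+1}=A_{z_n}v_n+e_n(v_n),
\]
where, on $|v|\le r_n=\kappa/l(z_n)$, the remainder satisfies $\operatorname{Lip}e_n\le2\kappa$ and $|e_n(0)|\le\kappa r_n$. Also $e^{-2\varepsilon}\le r_{n+1}/r_n\le e^{2\varepsilon}$. So for small $\kappa$ the right sides of
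\[
v^s_n=\sum_{j<n}A^s_{z_{n-1}}\cdots A^s_{z_{j+1}}e^s_j(v_j),\qquad
v^u_n=-\sum_{j\ge n}(A^u_{z_j}\cdots A^u_{z_n})^{-1}e^u_j(v_j)
\]
define a contraction of the unit ball for the norm $\sup_n|v_n|/r_n$. Its fixed point is unique, hence measurable and equivariant. The resulting orbit is close to $\bar x$ at arbitrarily early times, so it lies in $O$. The positions at time $0$ of these finitely many orbits form the required set.
\eop

We now assume $\lambda_1=0>\lambda_2$. The chain lifts to $y_n=(x_n,\ell_n)\in D\times\mathbb P^1$ by $\ell_n=Df_n\ell_{n-1}$, and we still write $\Pi$ for its kernel. Split $\log|\det Df_n|$ into the logarithmic growth along $\ell_{n-1}$ and that on the quotient $\R^2/\ell_{n-1}$. Every stationary measure of the lift has marginal $\rho$. If it is ergodic, the mean growth along the line is $0$ or $\lambda_2$ by Oseledets' theorem. There are two cases.

\medskip
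\emph{Case I: the mean is always $0$.} Put $Y=D\times\mathbb P^1$. Let $\xi_n$ be the growth along the line and $\zeta_n$ the growth on the quotient.

\emph{Case II: the mean is $\lambda_2$ for some ergodic stationary measure.} Let $Y$ be its support. Let $\zeta_n$ be the growth along the line and $\xi_n$ the growth on the quotient.
\medskip

In Case II, $Y$ is the graph of a continuous invariant line field on $D$. Indeed, $\ell_0$ is almost surely the stable Oseledets line, which is a function of $x_0$ and the future maps. Given $x_0$, it is also independent of these maps. So it is a function $\ell(x_0)$. By (\ref{mix}),
\[
E\log\|Df_{0,n}(x)|_\ell\|\le n\lambda_2+CU(x)
\]
for $\ell=\ell(x)$ and $\rho$-almost every $x$, hence by continuity for all $(x,\ell)\in Y$. Two distinct lines over one $x$ would give $E\log|\det Df_{0,n}(x)|\le2n\lambda_2+O(1)$. But (\ref{mix}) shows that this expectation is $n\lambda_2+O(1)$. So $Y$ is a closed graph over $D$.

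In both cases $\xi_1$ has mean $0$ and $\zeta_1$ has mean $\lambda_2$ under every stationary measure on $Y$. Call a function on $Y$ \emph{moderate} if it is continuous and is $O(U^\delta)$ for every $\delta>0$.

\begin{lem}\label{sub}
Let $g$ be moderate, with negative integral for every stationary measure on $Y$. There is $\varepsilon>0$ such that, for each $\delta\in(0,1)$, some $w=O(U^\delta)$ satisfies $g+\Pi w-w\le-\varepsilon$.
\end{lem}

\pf The stationary measures form a compact set, so the integrals are at most some $-3\varepsilon<0$. Let $g_n=n^{-1}\sum_{k<n}\Pi^kg$. Then $g_n=g+\Pi w_n-w_n$ with $w_n=O(U^\delta)$, and $|g_n|\le CU^{\delta/2}$ uniformly in $n$. By the Krylov--Bogolyubov argument, $g_n\le-2\varepsilon$ on any given compact set for large $n$.

By (\ref{drift}), a small multiple $w'$ of $U^\delta$ satisfies $\Pi w'-w'\le\varepsilon-cU^\delta$ with $c>0$. So $g_n+\Pi w'-w'\le-\varepsilon$ outside a compact set independent of $n$, and also on that set for large $n$. Take $w=w_n+w'$.
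\eop

Apply the lemma to $g(y)=E_y(\zeta_1-\xi_1)$. The variables $\zeta_l-\xi_l+w(y_l)-w(y_{l-1})$ have conditional means at most $-\varepsilon$. For $\delta=1/(2p)$, their moments of order $2p$ are at most $C_pU(x)$. Burkholder's inequality gives, for $t\ge0$, $i<j$ and all $p\geq1$,
\begin{equation}\label{ld}
P_y\Big(\sum_{i<l\le j}(\zeta_l-\xi_l)\ge t-\frac\varepsilon2(j-i)\Big)\le\frac{C_pU(x)}{(t+j-i)^p}.
\end{equation}

The next lemma is the martingale decomposition familiar from the theory of products of random matrices.

\begin{lem}\label{mart}
There is a moderate function $u$ on $Y$ such that
\[
M_n=\xi_1+\dots+\xi_n+u(y_n)-u(y_0)
\]
is a martingale for every $y_0\in Y$.
\end{lem}

\pf Let $g(y)=E_y\xi_1$. It suffices to prove $|\Pi^ng|\le C_\delta U^\delta n^{-3}$ and put $u=\sum_{n\ge0}\Pi^ng$. Since $U^\delta$ has the same properties (\ref{drift}), (\ref{mix}) as $U$, we may take $\delta=1$. In Case II the bound follows from (\ref{mix}).

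In Case I, start from two lines $\ell,\ell'$ over the same $x$. Then
\[
\sin\angle(\ell_n,\ell_n')\le\exp\Big(\frac12\sum_{l\le n}(\zeta_l-\xi_l)+\frac12\sum_{l\le n}(\zeta'_l-\xi'_l)\Big),
\]
and $|\xi_{n+1}-\xi'_{n+1}|\le\min\{2\log\beta_{n+1},\,C\beta_{n+1}^2\sin\angle(\ell_n,\ell_n')\}$. By (\ref{ld}) and (\ref{drift}), the angle tends to zero almost surely and
\begin{equation}\label{lines}
E|\xi_{n+1}-\xi'_{n+1}|\le CU(x)n^{-3}.
\end{equation}
So $\Pi^ng$ is within $CUn^{-3}$ of a function $G_n$ of $x$ alone, with $|G_n|\le CU$. Integration against a stationary measure gives $\rho(G_n)=O(n^{-3})$. Now apply $\Pi^n$ or $\Pi^{n+1}$ and use (\ref{mix}).
\eop

The conditional variance $v(y)=E_yM_1^2$ is moderate. Everything depends on whether it vanishes.

\begin{prop}\label{atoms}
If $v$ has positive integral for every stationary measure on $Y$, then $\mu_\omega$ has atoms.
\end{prop}

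\pf Fix a compact set $D_0\subset D$ with $\rho(D_0)>0$, and start from $y_0=(x,\ell)\in Y$ with $x\in D_0$. The constants below are uniform in $y_0$. Put
\[
R_n=\log(n+2)+\max_{j\le n}\log\beta_j+\max_{j\le n}|u(y_j)|+\max_{i\le j\le n}\sum_{i<l\le j}(\zeta_l-\xi_l).
\]
In orthonormal frames adapted to the lines $\ell_n$, the matrices $Df_n$ are triangular, with diagonal entries of modulus $e^{\xi_n}$ and $e^{\zeta_n}$. Multiplying them out, we get
\begin{equation}\label{lin}
\|Df_{k,n}(x_k)\|\le e^{M_n-M_k+2R_n},\qquad |M_n-M_{n-1}|\le2R_n .
\end{equation}
For a large number $h$, let $q_n=(h+n^{1/4})/20$ and
\[
\sigma=\inf\{n\ge1:\ M_n>h-n^{1/4}\ \text{ or }\ R_n>q_n\}.
\]

\emph{Step 1: nearby points approach $x_n$ until time $\sigma$.} Let $d_n=|f_{0,n}x'-x_n|$. As long as $\beta_kd_{k-1}<1$ for $k\le n$, Taylor's formula gives
\[
d_n\le\|Df_{0,n}\|d_0+\sum_{k=1}^n\|Df_{k,n}\|\beta_kd_{k-1}^2 .
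\]
By the definition of $\sigma$, we have $\sum_{1\le k<\sigma}e^{M_{k-1}+7R_k}\le C_1e^{2h}$ with an absolute $C_1\ge1$. Let $d_0\le r=e^{-2h}/(4C_1)$. We claim that $d_n\le2d_0e^{M_n+2R_n}$ for $n<\sigma$. If this holds before time $n$, then $\beta_kd_{k-1}<1$ for $k\le n$, and (\ref{lin}) gives
\[
d_n\le d_0e^{M_n+2R_n}\Big(1+4d_0\sum_{k=1}^ne^{M_{k-1}+7R_k}\Big)\le2d_0e^{M_n+2R_n}.
\]
This proves the claim, and so
\begin{equation}\label{close}
d_n\le\exp(-n^{1/4}/2)\qquad\text{for }n<\sigma,\ d_0\le r .
\end{equation}

\emph{Step 2: $E\sigma=\infty$ if $h$ is large.} Suppose that $E\sigma<\infty$. By (\ref{drift}), both $E\sum_{n<\sigma}U(x_n)$ and $EU(x_{\sigma\wedge N})$ are at most $CE\sigma$. Hence $M_{n\wedge\sigma}$ is bounded in $L^2$, and
\[
EM_\sigma=0,\qquad EM_\sigma^2=E\sum_{n<\sigma}v(y_n)\ge\varepsilon'E\sigma-C(E\sigma)^{1/2}.
\]
The last inequality is Lemma \ref{sub} for $-v$, with $\delta=1/2$.

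Let $G=\{R_\sigma\le q_\sigma\}$. By (\ref{drift}) and (\ref{ld}), $P(R_n>q_n)\le C_pn^2q_n^{-p}$ for all $p$, and by Burkholder's inequality $EM_n^4\le Cn^2$. So for large $h$,
\[
E[(h+|M_\sigma|)^2;G^c]\le C\sum_n(h^2+n)P(R_n>q_n)^{1/2}\le1 .
\]
On $G$ we have $h-\sigma^{1/4}<M_\sigma\le h+2q_\sigma$. It follows that $EM_\sigma^2\le8h^2+2(E\sigma)^{1/2}+1$, and therefore $E\sigma\le Ch^2$. But then
\[
0=EM_\sigma\ge h-E(\sigma^{1/4})-1\ge h-Ch^{1/2}-1,
\]
which is false for large $h$.

\emph{Step 3: counting returns.} The measure $\rho_2=E(\mu_\omega\otimes\mu_\omega)$ is stationary for the two-point chain $(x_k,x_k')$. For $\eta>0$, put
\[
E_\eta=\{(x,x'):\ x\in D_0,\ \eta\le|x-x'|\le r\}.
\]
Fix a continuous section of $Y$ over $D$. Let $\sigma_k$ be the time $\sigma$ formed from this section at $x_k$ and the maps $f_{k+1},f_{k+2},\dots$. For $0\le k\le N$, consider the events
\[
\{(x_k,x_k')\in E_\eta,\ \sigma_k>N-k\}.
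\]
If two of them occur, at $k<k'$, then $\eta\le\exp(-(k'-k)^{1/4}/2)$ by (\ref{close}). So at most $n(\eta)$ of them occur, whatever $N$ is. Taking expectations,
\[
\int_{E_\eta}\sum_{j=0}^NP_x(\sigma>j)\,d\rho_2\le n(\eta).
\]
By Step 2, $\rho_2(E_\eta)=0$ for every $\eta$. Thus $\mu_\omega$-almost every $x\in D_0$ carries all the mass within distance $r$ of it, and is an atom.
\eop

It remains to treat the case in which $v$ has integral zero for some stationary measure on $Y$. We call this the \emph{rigid case}.

\begin{lem}\label{tensor}
In the rigid case there is a nowhere vanishing vector field $\pm Z$ or $1$-form $\pm\alpha$ on $D$, defined up to sign, which is preserved by $\Phi_t$ and by $\Sg$. It extends smoothly to a neighbourhood of $D$.
\end{lem}

\pf The function $v$ vanishes on the support $Y_0$ of the measure. This set is forward invariant and projects onto $D$. From each $y_0\in Y_0$ we have $\xi_1=u(y_0)-u(y_1)$ almost surely. So in Case I the closed set of vectors
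\[
\{(x,Z):\ (x,\ell)\in Y_0,\ Z\in\ell,\ |Z|=e^{-u(x,\ell)}\}
\]
is mapped into itself by $f_1$, hence by $\Phi_t$ and by $\Sg$. In Case II the same holds for the covectors $\alpha$ with $\ker\alpha=\ell$ and $|\alpha|=e^{u(x,\ell)}$.

In Case II there is just one pair $\pm\alpha$ over each $x$. In Case I, suppose that the set contains independent vectors $Z,Z'$ over one $x$. By (\ref{lines}), applied to the lines of $Z$ and $Z\pm Z'$, almost surely
\[
\inf_n\frac{|Df_{0,n}(Z\pm Z')|}{|Df_{0,n}Z|}>0\quad\text{for both signs.}
\]
But the lines of $Df_{0,n}Z$ and $Df_{0,n}Z'$ merge. Along the returns of $x_n$ to a compact set, the ratio of their lengths tends to one, by the continuity of $u$. This is a contradiction.

On the disc $Q$ of Lemma \ref{core}, the tensor is the image of its value at $x^*$ under $e^{tV''}e^{sV'}$, so it is smooth there. Near any other point of $D$, it is the pullback of this smooth tensor by a map of $\Sg$. Patch the local extensions of $Z\otimes Z$ or $\alpha\otimes\alpha$ by a partition of unity, and take the top eigenvector, with the square root of the top eigenvalue as its length.
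\eop

\begin{lem}\label{types}
If $\pm\alpha$ is preserved, the equation is of clock type on $O$. If $\pm Z$ is preserved, it is of rotational type on an open set $O'$ with $O\subset O'\subset D$.
\end{lem}

\pf \emph{The $1$-form.} The density $|d\alpha|$ is invariant on $O$. Typical orbits return to compact subsets of $O$ while $\det D\Phi_t\to0$, so $d\alpha=0$. The Lie derivative of $\alpha$ along each $V_i$ vanishes. By Cartan's formula, $\alpha(V_i)$ is locally constant on $O$. These constants are not all zero, since the fields span near $x^*$.

Choose $j$ with $\alpha(V_j)\ne0$, taking $j\ge1$ if possible. Put $V=V_j$, and fix the sign and scale of $\alpha$ by $\alpha(V)=1$. Then $\alpha$ is a closed $1$-form on $O$, and the $c_i=\alpha(V_i)$ are constants. The maps $e^{sV}$ belong to $\Sg$ for $s\in I$, where $I=\R$ if $j\ge1$ and $I=[0,\infty)$ if $j=0$. They send leaves of $\ker\alpha$ in $O$ into leaves.

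Fix $o\in Q$ and let $L_s$ be the leaf through $e^{sV}o$. For a generator $e^{tV_i}$ of $\Sg$ and $z\in O$, the path
\[
t'\mapsto e^{c_i(t-t')V}e^{t'V_i}z,\qquad t'\text{ between }0\text{ and }t,
\]
lies in $O$ and is tangent to $\ker\alpha$. Hence $e^{tV_i}L_s\subset L_{s+c_it}$. Since $O\subset\Sg o$, every leaf is some $L_s$.

If $j=0$, one of $V',V''$ must be $V_0$. So $o$ returns to itself under a map of $\Sg$ which uses $V_0$ for a positive time. Then $s\mapsto L_s$ is periodic and extends to $\R$. In either case there is a subgroup $G\subset\R$ such that $L_s=L_{s'}$ exactly when $s-s'\in G$.

In the plane, the successive crossings of an orbit of a vector field with a transversal arc are monotone. So $L_0$ cannot meet the arc $s\mapsto e^{sV}o$ in a dense set, and $G=p\mathbb Z$ with $p\ge0$. Setting $\Theta=s$ on $L_s$ defines a map $\Theta:O\to\R/p\mathbb Z$ with connected fibres and $d\Theta=\alpha$. If $p=0$, then
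\[
\Theta(X_t)-\Theta(X_0)=c_0t+\sum c_iW^i_t
\]
would be tight for the stationary diffusion, which is false. So $p>0$, and we divide $\Theta$, $\alpha$ and the $c_i$ by $p$.

\emph{The vector field.} Maps of $\Sg$ and the maps $\Phi_t$ send arcs of $Z$-orbits in $D$ to such arcs of equal duration. Given one, we can move its end point to $o$ and then prolong it by a fixed amount inside $O$. So $D$ contains arcs of any duration. By Condition (iii), so does the compact set $B^\omega\cap D$, almost surely. It therefore contains a complete $Z$-orbit, and by Schwartz's theorem a closed one, $\Gamma$.

Every point of $O$ lies on an image of $\Gamma$ under $\Sg$, which is a closed $Z$-orbit in $D$ with the same period. Let $O'$ be the union of the $Z$-orbits through points of $O$. It is open, connected and forward invariant. Orient the orbits anticlockwise. Then $Z$ generates a free circle action on $O'$, whose quotient is a connected non-compact $1$-manifold. So $O'\cong S^1\times\R$. The fields $V_i$ commute with the action, which gives the stated form.
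\eop

Let
\[
A^\omega=\bigcap_{t\ge0}\Phi_t^{\theta_{-t}\omega}(B^{\theta_{-t}\omega}\cap D).
\]
This set is compact, invariant and $\F^-$-measurable. It carries $\mu_\omega$ and attracts compact subsets of $D$ in probability.

\begin{lem}\label{unique}
In the rigid case, $\mu$ is the only invariant measure on $D$, and $A^\omega\subset O$ almost surely.
\end{lem}

\pf We first show that $D$ has no non-empty compact backward invariant subset $E$. It is enough to find a smooth line field near $E$ which contains all the $V_i$ on $E$ and has a half-leaf in $E$. For then Schwartz's theorem gives a closed curve in $E$ tangent to all the fields, contrary to the minimality of $D$.

If $\alpha$ is preserved, take the line field of $V$. This vector field has no zeros on $D$, its backward orbits stay in $E$, and Lemma \ref{core}(2) gives the tangency.

If $Z$ is preserved, take the line field of $Z$. Since $D=\overline{O'}$, short $Z$-arcs through points of $D$ lie in $D$. Let $E'$ be the union of the $Z$-arcs of a fixed small duration centred at points of $E$. It is again compact and backward invariant, so it has empty interior. Hence every $V_i$ is tangent to these arcs, since otherwise its backward flow would sweep out an open set. As $V_i$ preserves $Z$, it is a constant multiple of $Z$ on each arc. By minimality the fields have no common zero in $D$. So the backward flow of some $V_i$ runs along a $Z$-orbit in $E$ at constant non-zero speed, which gives the half-leaf.

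Now let $\nu$ be an ergodic invariant measure on $D$. The preserved tensor forces one of its exponents to be zero. By Lemma \ref{inv} and what we just proved, $\lambda_2(\nu)<0$. So $\lambda_1(\nu)=0$, $\nu_\omega$ is $\F^-$-measurable, and $\nu=\mu$.

Finally, $\Phi_t^{-1}$ maps $A^{\theta_t\omega}\setminus O$ into $A^\omega\setminus O$. If these compact sets were non-empty, the Krylov--Bogolyubov argument for the inverse flow would give an invariant measure on them. This contradicts $\rho(O)=1$.
\eop

\begin{prop}\label{curve}
In the rigid case, $A^\omega$ is the curve of a random periodic solution with the properties listed in Theorem \ref{structure}(c).
\end{prop}

\pf \emph{Rotational type.} The coordinate $y$ solves a scalar equation, whose flow preserves order. So the largest and smallest values of $y$ on $A^\omega$ are stationary solutions of that equation. The uniform measures on the two corresponding circles are invariant, and both equal $\mu_\omega$ by Lemma \ref{unique}. Thus $A^\omega=S^1\times\{y^*(\omega)\}$. The flow commutes with rotations, so $\psi^\omega(s)=(s,y^*(\omega))$ satisfies (\ref{rps}).

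\emph{Clock type.} Put $a_t=c_0t+\sum c_iW_t^i$. An invariant measure of the time-one map on $D$, averaged over $t\in[0,1]$, is $\mu$, so it has the same exponents as $\mu$. The semiuniform ergodic theorem gives, almost surely,
\begin{equation}\label{semi}
\limsup_{n\to\infty}\frac1n\sup_{B^\omega\cap D}\log\|D\Phi_n|_{\ker\alpha}\|\le\lambda_2,\qquad
\limsup_{n\to\infty}\frac1n\sup_{B^\omega\cap D}\log\|D\Phi_n\|\le0 .
\end{equation}
Let $C_0\subset O$ be compact. By compactness and the flow box theorem, pairs of points of $C_0$ with equal $\Theta$ are joined by leaf arcs of bounded length inside one compact subset of $O$. By Condition (iii) and (\ref{semi}), almost surely, for every such $C_0$ and all large $n$,
\begin{equation}\label{fibre}
|\Phi_nz-\Phi_nz'|\le e^{\lambda_2n/2}\qquad\text{whenever }z,z'\in C_0,\ \Theta(z)=\Theta(z').
\end{equation}

Take $C_0=A^\omega$. The largest diameter of a fibre of $\Theta$ in $A^{\theta_n\omega}$ tends to zero. Being stationary, it is zero. Lebesgue measure is the only stationary measure of $s\mapsto s+a_t$, so $\Theta$ sends $\rho$, and hence $\mu_\omega$, to Lebesgue measure. Thus $\Theta:A^\omega\to S^1$ is a homeomorphism. Its inverse $\psi^\omega$ satisfies (\ref{rps}) and sends Lebesgue measure to $\mu_\omega$.

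It remains to prove smoothness. The sequence $\sup_{B^\omega\cap D}\log\|D\Phi_n\|$ is subadditive with non-positive growth rate. Cutting time into long blocks and using Birkhoff's theorem, we get
\[
\max_{j\le n}\ \sup_{B^{\theta_j\omega}\cap D}\|D\Phi_{n-j}^{\theta_j\omega}\|\le e^{o(n)} .
\]
The $k$th derivative of $\Phi_n$ is a sum over $j\le n$ of these matrices, applied to polynomials in lower derivatives and in the derivatives of a single step. By induction and Condition (iii), it too is at most $e^{o(n)}$ on $B^\omega\cap D$.

Let $\gamma(s)=e^{psV}o$ for $0\le s\le2$, so that $\Theta(\gamma(s))=s$. Fix $k$ and $\eta>0$. For all $n\ge n_0(\omega)$ we have $\|\Phi_n\circ\gamma\|_{C^k}\le e^{\eta n}$, and by (\ref{fibre})
\[
\sup_s|\Phi_n\gamma(s)-\psi^{\theta_n\omega}(s+a_n)|\le e^{\lambda_2n/2}.
\]
By the ergodic theorem, there is an increasing sequence $n_j$ with $n_{j+1}/n_j\to1$ along which $n_0(\theta_{-n_j}\omega)$ is bounded. So on any arc of $S^1$, $\psi^\omega$ is within $e^{\lambda_2n_j/2}$ of a curve $\gamma_j$ whose $C^k$ norm is at most $e^{\eta n_j}$. Interpolation gives
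\[
\|\gamma_{j+1}-\gamma_j\|_{C^{k-1}}\le C\exp\Big(\frac{\lambda_2n_j}{2k}+\eta n_{j+1}\Big),
\]
which is summable for small $\eta$. Hence $\psi^\omega$ is smooth. Since $\Theta\circ\psi^\omega$ is the identity, it is an embedding.
\eop

\noindent{\bf Proof of Theorem \ref{structure}.}\quad
Lemma \ref{core} gives $\rho$ and $\lambda_2<0$. If $\lambda_1\ne0$, Proposition \ref{hyp} gives (a) or (b). If $\lambda_1=0$, either Proposition \ref{atoms} gives (b), or we are in the rigid case. There Lemmas \ref{types}, \ref{unique} and Proposition \ref{curve} give (c).

Every random equilibrium and every random periodic solution supports an invariant measure, namely the uniform one. So in case (c) there is no equilibrium and no second curve. For an $\F^-$-measurable periodic solution this measure is $\mu$. Then $\mu_\omega$ has no atoms, and the tangent to the curve gives a zero exponent, which excludes (a) and (b).
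\eop

\noindent{\bf Proof of Theorem \ref{PB}.}\quad
On the event that the solution stays in $K_0$, its limit set is almost surely forward invariant. Indeed, if $g\in\Sg$ is defined at $x$, each neighbourhood of $gx$ is reached from all points near $x$ in bounded time, with probability bounded below. The conditional Borel--Cantelli lemma, applied to a countable base of open sets, gives the claim. By Zorn's lemma, $K_0$ contains a compact minimal set $D$. If $D$ is two-dimensional, apply Theorem \ref{structure} with $K=D$.

Otherwise the fields are collinear on $D$. A common zero is an equilibrium, so suppose there is none. Then the top eigenline of $\sum_{i=0}^mV_i\otimes V_i$ is a smooth line field near $D$, and for $x\in D$ the set $\Sg x$ is an interval of a leaf. If this interval is bounded in the leaf, $D$ is an arc or a circle. If not, $D$ contains a closed leaf by Schwartz's theorem, and equals it by minimality.

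On an arc the flow preserves order, so an end point of $A^\omega$ is a stationary solution. On a circle, take an ergodic stationary measure $\rho$. If its exponent is negative, Le Jan's argument in Proposition \ref{hyp} gives a random equilibrium. Otherwise $\mu_\omega$ is both $\F^-$- and $\F^+$-measurable by Lemma \ref{inv}, so $\Phi_t\rho=\rho$ almost surely. It\^o's formula then gives $\int V_ig\,d\rho=0$ for all smooth $g$ and all $i$. As the fields have no common zero, $\rho$ has a smooth positive density. In the coordinate that makes $\rho$ Lebesgue measure, all the fields are constant. So the circle itself is a random periodic solution.
\eop

\noindent{\bf Proof of Theorem \ref{fixed}.}\quad
Consider first a minimal set in case (c), and write $O$ for the open set on which the equation is of clock or rotational type. Fix $\omega$, let $\Delta$ be the closed disc bounded by the curve $\psi^\omega$, and suppose $\Delta\subset\M$. The phase makes one turn along $\partial\Delta$, so the compact set $H=\Delta\setminus O$ is non-empty. It is backward invariant, because $\M\setminus O$ is and $\partial\Delta\subset O$. Its complement $O\cup(\R^2\setminus\Delta)$ is connected.

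(1) Suppose that $K$ contains no random equilibrium. Consider the non-empty compact subsets of $K$ which have connected complement and are forward or backward invariant. The intersection of a chain of such sets is again one, so there is a minimal one, $K_1$. Reversing time does not affect random equilibria, so we may assume that $K_1$ is forward invariant.

Take a minimal set $D\subset K_1$. It contains no equilibrium and is not a circle. By the proof of Theorem \ref{PB}, it is two-dimensional and in case (c). Since $\R^2\setminus K_1$ is connected, $\Delta\subset K_1$. Then $H$ is a proper subset of $K_1$ in the same family, a contradiction.

(2) By Condition (i), every non-empty closed forward invariant set meets one fixed compact set. So there is a minimal set $D$. Since $V_1$ has no zeros, its orbits are properly embedded lines. If $D$ is not two-dimensional, it is one of these lines, and an end point of $A^\omega$ is a stationary solution. In cases (a) and (b) there is nothing to prove. In case (c), no closed curve is tangent to $V_1$, so part (1) applies to $H$ and the time-reversed equation.
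\eop

\end{document}
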